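\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof of a Borg--Levinson theorem]{A short proof of the Borg--Levinson theorem for higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a bounded potential, added to an elliptic operator with constant coefficients, is determined by the Dirichlet eigenvalues and the boundary traces of the eigenfunctions. The proof tests one commutator identity on real plane waves, and it also allows finitely many of the data to be missing.
\end{abstract}

\maketitle

\section{Introduction}

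By the work of Borg \cite{Borg}, Levinson \cite{Lev}, and Gel'fand and Levitan \cite{GL}, the potential of a Sturm--Liouville operator is determined by the eigenvalues together with one further sequence of spectral data. The corresponding question in several dimensions was studied already by Berezanskii \cite{Ber}. Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{Nov} proved that the Dirichlet eigenvalues of $-\Delta+q$ and the normal derivatives of its eigenfunctions determine $q$. Isozaki \cite{Iso} showed that finitely many of these data may be discarded, and asymptotic versions of his theorem were obtained in \cite{CS, KKS}.

Krupchyk and P\"aiv\"arinta \cite{KP} extended the uniqueness theorem to $P+q$, where $P$ is elliptic of order $2m$ with constant coefficients, under two conditions on the complex level sets of the symbol. Their proof shows that the spectral data determine the Dirichlet--to--Neumann maps, using the Weyl law and Sobolev estimates for large negative values of the spectral parameter. It then recovers $q$ with complex geometric optics solutions, built from H\"ormander's right inverses. For $P=(-\Delta)^m$ they also treat incomplete data.

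Shorter arguments exist for special operators. For the Laplacian, the simplest one we know is Isozaki's, in the form given in \cite{KKS, Soc}. It expands differences of Dirichlet--to--Neumann maps in eigenfunctions, compares the maps as the spectral parameter tends to $-\infty$, and applies a representation formula at complex energies. This method has been adapted to the biharmonic operator \cite{AB, LYZ}. The proof in \cite{Cho} uses the Weyl law and reduces the question to known results on the inverse boundary problem.

In the first part of this paper we prove the theorem of \cite{KP} directly, without the two conditions on the symbol. We consider the unitary operator $U$ which takes one basis of eigenfunctions to the other, and compute the commutator of $P$ with $U-I$. Evaluating it on real plane waves shows first that $U$ is close to the identity on waves of high frequency, and then that the two potentials have the same Fourier transform. We use no Dirichlet--to--Neumann map, no eigenvalue asymptotics, no estimates for traces and no complex frequencies. In the second part we show that the same argument handles incomplete data for every $P$, which appears to be new in this generality.

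The ingredients have precedents. The operator $U$ is a transformation operator in the spirit of \cite{GL}. Removing a boundary term by sending the spectral parameter to $-\infty$ is a device from \cite{NSU}, and the fact \eqref{eq_ft} below is well known, see \cite[Lemma 2.1]{Soc}. Pairs of high frequency waves with a fixed difference of frequencies come from the Born approximation, as in \cite{NSU, Iso}. Multiplying by $x_j$ in order to gain the factor $\p_jP$ is an idea of H\"ormander \cite{Hor}. Our contribution is the identity of Proposition \ref{prop_comm} and its use, together with unitarity, in Proposition \ref{prop_waves}.

The results are stated in Section \ref{sec_results}, and the main theorem is proved in Section \ref{sec_proof}. Section \ref{sec_appl} records some special cases and variants, and Section \ref{sec_incomplete} deals with incomplete data.

\section{Statement of results}
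\label{sec_results}

Throughout, $n\ge 2$, $m\ge 1$, and $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer unit normal $\nu$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, linear in the first argument, and $\|\cdot\|$ for its norm. Consider
\[
P=\sum_{|\alpha|\le 2m}a_\alpha D^\alpha,\qquad a_\alpha\in\R,\quad D=-i\nabla,
\]
with symbol $P(\xi)=\sum a_\alpha\xi^\alpha$. We assume that $P$ is elliptic, with the sign chosen so that $p(\xi)=\sum_{|\alpha|=2m}a_\alpha\xi^\alpha>0$ for $0\neq\xi\in\R^n$. For $u\in H^{2m}(\Omega)$, put
\[
\gamma u=(\p_\nu^ju|_{\p\Omega})_{0\le j\le m-1},\qquad
\widetilde\gamma u=(\p_\nu^ju|_{\p\Omega})_{m\le j\le 2m-1},
\]
and let $\Dom=\{u\in H^{2m}(\Omega):\gamma u=0\}$.

We rely on two textbook facts. First, for real $q\in L^\infty(\Omega)$, the operator $P+q$ with domain $\Dom$ is self-adjoint, bounded below, and has compact resolvent \cite{Gru}. Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_{1,q}\le\lambda_{2,q}\le\dots$. Second, a function in $H^l(\Omega)$ lies in $H^l_0(\Omega)$, the closure of $C_0^\infty(\Omega)$, if and only if its normal derivatives of orders $0,\dots,l-1$ vanish on $\p\Omega$ \cite[Chapter 1, Theorem 11.5]{LM}. Thus $\Dom\subset H^m_0(\Omega)$, and
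\begin{equation}
\label{eq_parts}
(u,Pg)=(Pu,g)\quad\text{if } u\in\Dom,\ \widetilde\gamma u=0,\ g\in H^{2m}(\Omega).
\end{equation}

\begin{thm}
\label{thm_main}
Let $q_1,q_2\in L^\infty(\Omega)$ be real. Let $(\varphi_k)$ and $(\psi_k)$ be orthonormal bases of $L^2(\Omega)$, contained in $\Dom$, with $(P+q_1)\varphi_k=\lambda_{k,q_1}\varphi_k$ and $(P+q_2)\psi_k=\lambda_{k,q_2}\psi_k$. If
\begin{equation}
\label{eq_data}
\lambda_{k,q_1}=\lambda_{k,q_2}\quad\text{and}\quad \widetilde\gamma\varphi_k=\widetilde\gamma\psi_k
\end{equation}
for every $k\ge1$, then $q_1=q_2$.
\end{thm}

This is \cite[Theorem 2.1]{KP} with its hypotheses (A1) and (A2) omitted. We do not claim that those hypotheses exclude any operator, only that there is no need to check them. Our second result was proved in \cite{Iso} for $P=-\Delta$ and in \cite[Theorem 2.2]{KP} for $P=(-\Delta)^m$.

\begin{thm}
\label{thm_incomplete}
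The conclusion of Theorem \ref{thm_main} remains true if \eqref{eq_data} is assumed only for $k>N$, where $N$ is any fixed integer.
\end{thm}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Let $U$ be the unitary operator on $L^2(\Omega)$ with $U\varphi_k=\psi_k$ for all $k$, and define the bounded operators
\[
W=U-I,\qquad B=Uq_1-q_2U.
\]
In outline, the proof is as follows. We show that $PW-WP=B$ in the weak sense, with no boundary terms. Since $B$ is bounded, this forces $W$ to be small on plane waves of high frequency. On such waves $B$ therefore acts like $q_1-q_2$. On the other hand, a commutator with $P$ vanishes between two plane waves of equal energy.

For $f,g\in H^{2m}(\Omega)$, set
\[
\beta(f,g)=(Wf,Pg)-(WPf,g)-(Bf,g).
\]
Exchanging the two potentials and their bases turns $U,W,B$ into $U^*,W^*,-B^*$, and hence turns $\beta(f,g)$ into $-\overline{\beta(g,f)}$. This is the symmetry referred to below.

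\begin{prop}
\label{prop_comm}
We have $\beta(f,g)=0$ for all $f,g\in H^{2m}(\Omega)$.
\end{prop}

\begin{proof}
Write $\lambda_k$ for the common eigenvalue in \eqref{eq_data}. Then
\[
(PW-WP)\varphi_k=P\psi_k-UP\varphi_k=(\lambda_k-q_2)\psi_k-U(\lambda_k-q_1)\varphi_k=B\varphi_k.
\]
By \eqref{eq_data}, formula \eqref{eq_parts} applies to $u=W\varphi_k=\psi_k-\varphi_k$, and so $\beta(\varphi_k,g)=0$. If $f\in\Dom$, the partial sums $f^K$ of its expansion in the $\varphi_k$ satisfy $f^K\to f$ and $(P+q_1)f^K\to(P+q_1)f$ in $L^2(\Omega)$, hence also $Pf^K\to Pf$. Therefore $\beta(f,g)=0$ whenever $f\in\Dom$. By symmetry, $\beta(f,g)=0$ whenever $g\in\Dom$.

Now let $f,g\in H^{2m}(\Omega)$ be arbitrary, and let $P_0$ denote $P$ with domain $\Dom$. For large $t>0$, put $f_t=f-(P_0+t)^{-1}(P+t)f$. By the spectral theorem, $t(P_0+t)^{-1}\to I$ and $(P_0+t)^{-1}\to0$ strongly as $t\to+\infty$. Thus
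\begin{equation}
\label{eq_ft}
f-f_t\in\Dom,\qquad Pf_t=-tf_t,\qquad \|f_t\|\to0.
\end{equation}
Define $g_t$ in the same way. The first two terms of $\beta(f_t,g_t)$ cancel, so
\[
\beta(f,g)=\beta(f_t,g_t)=-(Bf_t,g_t)\to0,\qquad t\to+\infty.\qedhere
\]
\end{proof}

For $\eta\in\R^n$, let $e_\eta(x)=e^{ix\cdot\eta}$, $x\in\Omega$. Then $Pe_\eta=P(\eta)e_\eta$, and $\|e_\eta\|$ does not depend on $\eta$.

\begin{prop}
\label{prop_waves}
We have $\|We_\eta\|=\|W^*e_\eta\|\to0$ as $|\eta|\to\infty$.
\end{prop}

\begin{proof}
Differentiating $Pe_\eta=P(\eta)e_\eta$ in $\eta_j$ gives
\[
P(ix_je_\eta)=P(\eta)\,ix_je_\eta+\p_jP(\eta)\,e_\eta.
\]
Consequently,
\begin{equation}
\label{eq_grad}
\p_jP(\eta)\,(We_\eta,e_\eta)=(Be_\eta,ix_je_\eta)+\beta(e_\eta,ix_je_\eta).
\end{equation}
The last term is zero by Proposition \ref{prop_comm}, so the right hand side is bounded in $\eta$. Since $\eta\cdot\nabla P(\eta)=2m\,p(\eta)+O(|\eta|^{2m-1})$, ellipticity gives $|\nabla P(\eta)|\to\infty$. Hence $(We_\eta,e_\eta)\to0$. As $U$ is unitary, $W^*W=WW^*=-(W+W^*)$, and therefore
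\[
\|We_\eta\|^2=\|W^*e_\eta\|^2=-2\Re(We_\eta,e_\eta)\to0.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm_main}. Fix $0\ne\theta\in\R^n$ and, using $n\ge2$, a unit vector $\omega\perp\theta$. For each $r>0$, the real polynomial
\[
s\mapsto P(r\omega+(s+1)\theta)-P(r\omega+s\theta)
\]
has leading term $2m\,p(\theta)s^{2m-1}$. Its degree is odd, so it has a real root $s$. The vectors $\eta=r\omega+s\theta$ and $\xi=\eta+\theta$ then satisfy
\[
P(\xi)=P(\eta),\qquad |\xi|,|\eta|\ge r.
\]
The first relation gives $\beta(e_\eta,e_\xi)=-(Be_\eta,e_\xi)$. Since $B=q_1-q_2+Wq_1-q_2W$, this reads
\begin{equation}
\label{eq_fourier}
\int_\Omega(q_1-q_2)e^{-ix\cdot\theta}\,dx=(We_\eta,q_2e_\xi)-(q_1e_\eta,W^*e_\xi)-\beta(e_\eta,e_\xi).
\end{equation}
The last term is zero by Proposition \ref{prop_comm}, and the other two terms on the right tend to zero as $r\to\infty$ by Proposition \ref{prop_waves}. So the Fourier transform of $q_1-q_2$, extended by zero outside $\Omega$, vanishes at every $\theta\neq0$. Hence $q_1=q_2$. \qed

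\section{Applications}
\label{sec_appl}

\subsection{The Laplace and polyharmonic operators}
Theorem \ref{thm_main} applies to $P=(-\Delta)^m$ with nothing to verify, and gives the results of \cite{NSU, Nov} and \cite[Corollary 4.1]{KP}. In this case the frequencies in \eqref{eq_fourier} are simply $r\omega\pm\theta/2$.

\subsection{Other boundary conditions}
Section \ref{sec_proof} uses only that $\Dom$ is a subspace of $H^{2m}(\Omega)$ on which $P$ is self-adjoint and bounded below, that the eigenvalues agree, and that $\psi_k-\varphi_k\in H_0^{2m}(\Omega)$. The proof therefore covers, for instance, $-\Delta+q$ with the Neumann condition, the data being the eigenvalues and the boundary values of the eigenfunctions.

\section{The case of incomplete spectral data}
\label{sec_incomplete}

Suppose now that \eqref{eq_data} holds only for $k>N$. We define $U$, $W$, $B$ and $\beta$ as before, using all $k\ge1$. The identities \eqref{eq_grad} and \eqref{eq_fourier} do not depend on \eqref{eq_data}, and Proposition \ref{prop_comm} was used only to discard their last terms. Hence Theorem \ref{thm_incomplete} will follow from the same argument once we show that
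\begin{equation}
\label{eq_goal}
\beta(e_\eta,he_{\eta+\theta})\to0,\qquad|\eta|\to\infty,
\end{equation}
for each fixed $\theta\in\R^n$ and each $h\in\{1,ix_1,\dots,ix_n\}$.

Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto the spans of $\varphi_1,\dots,\varphi_N$ and of $\psi_1,\dots,\psi_N$, respectively.

\begin{prop}
\label{prop_incomplete}
There is a constant $C$ such that, for all $f,g\in H^{2m}(\Omega)$,
\[
|\beta(f,g)|\le C\big(\|\Pi_1f\|\,\|g\|_{H^m(\Omega)}+\|f\|_{H^m(\Omega)}\|\Pi_2g\|\big).
\]
\end{prop}

\begin{proof}
Fix $k\le N$ and let $w=W\varphi_k\in\Dom$. By definition, $\beta(\varphi_k,g)=(w,Pg)+O(\|g\|)$. This has two consequences.
\begin{itemize}
\item[(i)] $|\beta(\varphi_k,g)|\le C\|g\|_{H^m(\Omega)}$. Indeed, $w\in H_0^m(\Omega)$, so up to $m$ derivatives can be moved from $g$ to $w$.
\item[(ii)] For $g_t$ as in \eqref{eq_ft}, $\beta(\varphi_k,g_t)$ stays bounded as $t\to+\infty$. Indeed, $w$ and $g-g_t$ lie in $\Dom$, so $(w,Pg_t)=(w,Pg)-(Pw,g-g_t)$.
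\end{itemize}
By symmetry, the corresponding statements hold for $\beta(f,\psi_k)$.

Consider the form
\begin{align*}
\beta_N(f,g)&=\beta(f-\Pi_1f,\,g-\Pi_2g)\\
&=\beta(f,g)-\beta(\Pi_1f,g)-\beta(f,\Pi_2g)+\beta(\Pi_1f,\Pi_2g).
\end{align*}
The first paragraph of the proof of Proposition \ref{prop_comm}, applied to the indices $k>N$, shows that $\beta_N(f,g)=0$ if $f\in\Dom$ or $g\in\Dom$. Hence $\beta_N(f,g)=\beta_N(f_t,g_t)$ for all $f,g\in H^{2m}(\Omega)$. As $t\to+\infty$, each of the four terms of $\beta_N(f_t,g_t)$ tends to zero. The first equals $-(Bf_t,g_t)$. For the other three we use (ii), together with $(f_t,\varphi_k)\to0$ and $(g_t,\psi_k)\to0$. Thus $\beta_N=0$, that is,
\[
\beta(f,g)=\beta(\Pi_1f,g)+\beta(f,\Pi_2g)-\beta(\Pi_1f,\Pi_2g).
\]
The estimate now follows from (i) and $|\beta(\Pi_1f,\Pi_2g)|\le C\|\Pi_1f\|\,\|g\|$.
\end{proof}

It remains to deduce \eqref{eq_goal}. If $u\in H_0^m(\Omega)$ and $|\alpha|=m$, then $\xi^\alpha(e_\xi,u)=(e_\xi,D^\alpha u)\to0$ as $|\xi|\to\infty$, by the Riemann--Lebesgue lemma. Taking $u=\overline h\varphi_k$ and $u=\overline h\psi_k$ with $k\le N$, we get
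\[
\|\Pi_1(he_\xi)\|+\|\Pi_2(he_\xi)\|=o(|\xi|^{-m}),\qquad\text{while}\quad \|he_\xi\|_{H^m(\Omega)}=O(|\xi|^m).
\]
Proposition \ref{prop_incomplete} now gives \eqref{eq_goal}, which proves Theorem \ref{thm_incomplete}. \qed

\end{document}
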